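\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normL}[1]{\|#1\|_{L_2}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rad}{{\rm Rad}}
\newcommand{\comp}{{\rm comp}}
\newcommand{\crit}{{\rm crit}}
\newcommand{\pen}{\widehat{\rm pen}}

\title{Sharp oracle inequalities for Lipschitz losses\\ without sparsity equation or regularization parameter}
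\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alquier, Cottet and Lecué bounded the risk of regularized empirical risk minimizers with a Lipschitz loss under a Bernstein condition. They need a subgaussian or bounded class, a sparsity equation, and a regularization parameter computed from the law of the design. We remove these three requirements. Our basic estimator splits the sample into two halves, with empirical measures $P^{(1)}$ and $P^{(2)}$, and minimizes
\[
P^{(1)}\ell_f+\sup_{g\in F:\ \Psi(g)\le\Psi(f)}\Big(\tfrac52P^{(2)}\ell_g-3P^{(1)}\ell_g\Big).
\]
For any class $F$ and any regularization function $\Psi$, its rate is given by the local complexity of $\{\Psi\le\Psi(f^*)\}$ at the oracle $f^*$, as if $\Psi(f^*)$ were known, with no additional term. This rate is never worse than the one given by the sparsity equation, and can be $(\log N)/N$ where the latter is $N^{-1/2}$. A block version needs only second moments and resists outliers. If the $L_2$ metric is known, the Gaussian mean width gives the rate even for heavy-tailed designs. We prove a matching lower bound for every convex set in dimension at most $N$. We also show that, under a merely local Bernstein condition, adaptation costs an iterated logarithm, and that this cost cannot be avoided.
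\end{abstract}

\section{Introduction}

The hinge, logistic, Huber and quantile losses are all Lipschitz. In high dimension they are mostly used through a regularized empirical risk minimizer (RERM), that is, a solution of
\begin{equation}\label{eq:rerm}
\min_{f\in F}\ \frac1N\sum_{i=1}^N\ell(f(X_i),Y_i)+\lambda\norm f .
\end{equation}
Alquier, Cottet and Lecué \cite{ACL} built a theory that covers every Lipschitz loss and every norm. Besides a Bernstein condition, their main results \cite[Theorems 2.1 and 2.2]{ACL} have three requirements. The class must be subgaussian or bounded. A \emph{sparsity equation} must be solved at the oracle, and its solution $\rho^*$ fixes the rate. Finally, $\lambda$ must be computed from the law of the design. For convex losses, Chinot, Lecué and Lerasle \cite{CLL} localized the complexity and the Bernstein condition, and removed the first requirement with a median-of-means procedure. Their theorems keep the sparsity equation, and their $\lambda$ depends on $\rho^*$ and on the Bernstein constant.

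We dispense with all three requirements by replacing $\lambda\norm f$ with a data-driven nondecreasing function of $\norm f$. The rate then depends only on the \emph{descent set}, made of the functions close to the oracle whose norm does not exceed that of the oracle. This is the set that governs empirical risk minimization over the ball of radius exactly $\norm{f^*}$. No convexity is needed, and the norm may be replaced by any function.

\paragraph{Mathematical background and notations.}
The data are $N\ge2$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)$ with law $P$. We fix a class $F$ of functions that are square integrable for the law of $X$, and a function $\Psi:F\to\R$. We write $F_t=\{f\in F:\Psi(f)\le t\}$ and $\ell_f(x,y)=\ell(f(x),y)$. Throughout the paper the loss is $1$-Lipschitz:
\[
|\ell_f(x,y)-\ell_g(x,y)|\le|f(x)-g(x)|\qquad\text{for all }f,g\in F\text{ and all }x,y.
\]
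Nothing is assumed on $Y$. The oracle $f^*$ is a minimizer of the risk over $F$, and $\cE(f)=P(\ell_f-\ell_{f^*})\ge0$ is the excess risk. For $H\subset L_2$ we set
\[
\Rad(H)=\E\sup_{h\in H}\frac1{\sqrt N}\sum_{i=1}^N\epsilon_ih(X_i),\qquad w(H)=\E\sup_{h\in H}G_h,
\]
where the $\epsilon_i$ are independent random signs and $G$ is the isonormal process of $L_2$. Both quantities are invariant under translations of $H$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line. We leave aside measurability questions, which do not arise when $F$ is countable.

\paragraph{Proof of concept.}
Take the logistic loss and the $\ell_1$ norm on $\R^p$. For a standard Gaussian design and an $s$-sparse oracle, our estimator has excess risk of order $s\log(ep/s)/N$ without any tuning. The bound of \cite{ACL} for this norm is $s\log(p)/N$. The gain can also be polynomial. Section~\ref{sec:app} gives a Gaussian design with two strongly correlated covariates for which we obtain $(\log N)/N$, while no solution of the sparsity equation, localized or not, gives better than $N^{-1/2}$.

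Our penalty is related to several earlier ones. Comparing two halves of the sample is the maximal discrepancy method of \cite{BBL}, and localizing a supremum with a negative drift is the offset idea of \cite{LRS}. Data-driven penalties with fast rates are built in \cite{LW,Kol,AB} for bounded losses and countable families of models, where a union bound is paid for through weights. Hold-out among $M$ candidates also adapts to the Bernstein condition, at the price of a term in $\log M$ \cite{BM}. Here the models $F_t$ form a continuum and no such term appears. Tuning at no cost was known for ordered linear smoothers \cite{BY}, and for norm-dependent slow rates in convex problems \cite{LKBCH}. Descent cones are classical in constrained recovery \cite{CRPW}. Our block estimator follows the tournament and minmax principles of \cite{LM,LL,CLL}.

Section~\ref{sec:results} states the upper bounds, Section~\ref{sec:app} applies them, and Section~\ref{sec:lower} states the lower bounds. The proofs come after the discussion of Section~\ref{sec:disc}.

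\section{Theoretical results}\label{sec:results}

\subsection{The Bernstein condition and the descent set}

We use the same condition as \cite{ACL}. None of our estimators depends on its parameters.

\begin{assumption}[Bernstein condition]\label{ass:B}
For some $\kappa\ge1$ and $A>0$, every $f\in F$ satisfies $\normL{f-f^*}^{2\kappa}\le A\,\cE(f)$.
\end{assumption}

\begin{definition}
The \textbf{descent set} of radius $r$ is
\[
D(r)=\{f-f^*:\ f\in F,\ \Psi(f)\le\Psi(f^*),\ \normL{f-f^*}\le r\}.
\]
Let $\comp$ be $\Rad$ or a multiple of $w$. A radius $r>0$ is \textbf{admissible} for $\comp$ if
\begin{equation}\label{eq:adm}
\comp(D(xr))\le x\,\frac{r^{2\kappa}\sqrt N}{A}\qquad\text{for all }x\ge1.
\end{equation}
\end{definition}

When $F$ and $\Psi$ are convex, $D(xr)\subset xD(r)$, so it suffices to check $x=1$. Any radius larger than an admissible one is admissible. The next three theorems share the conclusion
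\begin{equation}\label{eq:concl}
\cE(\hat f)\le C\,\frac{r^{2\kappa}}A\qquad\text{and}\qquad\normL{\hat f-f^*}\le Cr .
\end{equation}
In each of them $\hat f$ minimizes a criterion, and it is enough to minimize it to within $r^{2\kappa}/A$.

\subsection{Theorem in the subgaussian and bounded settings}

Let $P^{(1)}$ and $P^{(2)}$ be the empirical measures of two disjoint subsamples of size $\lfloor N/2\rfloor$. Define
\begin{equation}\label{eq:est}
\hat f\in\argmin_{f\in F}\Big\{P^{(1)}\ell_f+\pen(\Psi(f))\Big\},\qquad
\pen(t)=\sup_{g\in F_t}\Big\{\tfrac52P^{(2)}\ell_g-3P^{(1)}\ell_g\Big\}.
\end{equation}

\begin{theo}\label{th:main}
Grant Assumption~\ref{ass:B} and let $u\ge1$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\norm{f-g}_{\psi_2}\le L\normL{f-g}$ for all $f,g\in F$, the radius $r$ is admissible for $Lw$, and $u\le Nr^{4\kappa-2}/(AL)^2$.
\item[(b)] $\norm f_{L_\infty}\le b$ for all $f\in F$, the radius $r$ is admissible for $\Rad$, and $u\le N\min\{r^{4\kappa-2}/A^2,\ r^{2\kappa}/(Ab)\}$.
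\end{enumerate}
Then the estimator \eqref{eq:est} satisfies \eqref{eq:concl} with probability at least $1-e^{-u}$.

The same is true if the minimum and the supremum in \eqref{eq:est} are both restricted to a path $(\hat f_t)_t$, where $\hat f_t$ minimizes $P^{(1)}\ell_f$ over $F_t$.
\end{theo}

For convex problems, $\hat f_t$ solves \eqref{eq:rerm} on the first half for some $\lambda\ge0$ as soon as $t>\inf_F\Psi$. The last statement therefore selects a point on the usual regularization path, using only the training and validation curves.

\subsection{Theorem without stochastic assumption}

Fix an integer $1\le K\le N/2$ and $2K$ disjoint blocks of $\lfloor N/(2K)\rfloor$ observations. The first $K$ blocks form half $1$ and the others form half $2$. Sort the $K$ block means of $\ell_g-\ell_a$ in half $i$ in increasing order. Let $Q_i^-(g,a)$ and $Q_i^+(g,a)$ be the quartiles, that is, the values of ranks $\lfloor K/4\rfloor+1$ and $K-\lfloor K/4\rfloor$. For $a,f\in F$ put
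\[
\crit_a(f)=Q_1^+(f,a)+\sup_{g\in F_{\Psi(f)}}\Gamma(g,a),\qquad \Gamma(g,a)=\tfrac52Q_2^+(g,a)-3Q_1^-(g,a).
\]
For a pair $\{f,f'\}$, let $a$ be the element with the smaller value of $\Psi$, ties being broken by a fixed rule. With the convention $\infty-\infty=0$, define
\begin{equation}\label{eq:minmax}
T(f,f')=\crit_a(f)-\crit_a(f'),\qquad \hat f\in\argmin_{f\in F}\ \sup_{f'\in F}T(f,f').
\end{equation}
For $K=1$, $T(f,f')$ is the difference between the values at $f$ and $f'$ of the criterion in \eqref{eq:est}, so we recover that estimator.

\begin{theo}\label{th:mom}
Grant Assumption~\ref{ass:B}. Let $r$ be admissible for $\Rad$ and let $K\le Nr^{4\kappa-2}/A^2$. With probability at least $1-e^{-K}$, the estimator \eqref{eq:minmax} satisfies \eqref{eq:concl}. This remains true if an adversary who sees the whole sample replaces at most $K/8$ observations.
\end{theo}

The only input is $K$, which is the desired confidence level.

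\subsection{Gaussian mean width for heavy-tailed designs}

Under heavy tails, $\Rad$ can be much larger than $w$. Bartl and Mendelson \cite{BM1,BM2} showed that $w$ can still be reached when the $L_2$ metric is roughly known, by chaining robust mean estimators. Their learning result concerns the square loss on a convex class, assumes an $L_4$--$L_2$ norm equivalence, and takes the target radius $r$ as an input. We use their idea to obtain an adaptive result for regularized problems.

\begin{theo}\label{th:gauss}
Let $|\cdot|$ be a Hilbertian seminorm on the span of $F$. There is an antisymmetric statistic $T$, built only from the data and $(\ell,F,\Psi,|\cdot|)$, with the following property. Suppose that $\normL\cdot\le|\cdot|$. Suppose also that Assumption~\ref{ass:B} holds and that $r$ is admissible for $w$, all distances and widths being computed with $|\cdot|$. Let $u\ge1$ and $m\ge0$ satisfy $u+m\le Nr^{4\kappa-2}/A^2$. Then, with probability at least $1-e^{-u}$, any $\hat f\in\argmin_f\sup_{f'}T(f,f')$ satisfies \eqref{eq:concl}, even if an adversary replaces $m$ observations.
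\end{theo}

When $|\cdot|=\normL\cdot$, this is Theorem~\ref{th:main}(a) with $L=1$, for every design with second moments.

\subsection{Comparison with the sparsity equation}

Let $\Psi=\norm\cdot$ be a norm with unit ball $B$, and let $H=\{x(f-f^*):f\in F,\ 0\le x\le1\}$. Consider the pairs $(\rho,r)$ such that
\begin{gather}
\norm{f^*+h}-\norm{f^*}\ge0.7\rho\quad\text{for all $h\in H$ with $\norm h=\rho$ and $\normL h\le r$},\label{eq:S1}\\
\comp(H\cap\rho B\cap rB_{L_2})\le r^{2\kappa}\sqrt N/A.\label{eq:S2}
\end{gather}
The sparsity equation implies \eqref{eq:S1}; see the proof of \cite[Proposition 8.1]{ACL}. Inequality \eqref{eq:S2} follows from the definition of the complexity function $r(\cdot)$. Hence both hold for the pair $(\rho^*,r(2\rho^*))$ of \cite[Theorems 2.1, 2.2, 8.1 and 8.2]{ACL}, and for the corresponding pair in \cite{CLL}.

\begin{coro}\label{co:sparse}
If \eqref{eq:S1} and \eqref{eq:S2} hold, then $r$ is admissible. Moreover, let $0\le\lambda\le r^{2\kappa}/(A\rho)$, and add $\lambda\norm f$ to the criterion minimized over $F$ in \eqref{eq:est}, or $\lambda(\norm f-\norm{f'})$ to $T(f,f')$. Then Theorems~\ref{th:main}--\ref{th:gauss} remain true, with the additional conclusion $\lambda\norm{\hat f-f^*}\le Cr^{2\kappa}/A$.
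\end{coro}

So the $L_2$ and excess risk bounds of \cite{ACL} hold, up to constants, with $\lambda=0$. With their function $r(\cdot)$, the largest allowed $\lambda$ is a constant multiple of $\comp(B)/\sqrt N$, like their own. This choice gives their third conclusion, $\norm{\hat f-f^*}\le C\rho^*$.

\subsection{The local Bernstein condition}

For convex problems, \cite{CLL0} requires the Bernstein inequality only on one sphere. The estimator \eqref{eq:minmax} also adapts to this situation, provided $K$ exceeds an iterated logarithm.

\begin{theo}\label{th:local}
There is an absolute constant $c_0>0$ for which the following holds. Let $F$, $\Psi$ and $\ell(\cdot,y)$ be convex, let $F\subset f^*+RB_{L_2}$, and let $0<r\le R$. Suppose that $\cE(f)\ge r^2/A$ for all $f\in F$ with $\normL{f-f^*}=r$, and that
\[
\Rad(D(r))+r\sqrt K\le c_0\,r^2\sqrt N/A .
\]
Then the estimator \eqref{eq:minmax} satisfies \eqref{eq:concl} for $\kappa=1$ with probability at least $1-\log_2(2R/r)e^{-K}$, even with $K/8$ outliers.
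\end{theo}

\section{Application to the logistic loss with $\ell_1$ regularization}\label{sec:app}

Let $Y\in\{-1,1\}$, $\ell(z,y)=\log(1+e^{-yz})$, $F=\{\inr{t,\cdot}:t\in\R^p,\ \norm t_2\le2\}$ and $\Psi=\norm\cdot_1$. Write $f^*=\inr{t^*,\cdot}$. Suppose that $\normL f\le R$ on $F$, and that the small-ball condition $\bP(|h(X)|\ge\alpha\normL h)\ge\beta$ holds on $F-F$.

Then Assumption~\ref{ass:B} holds with $\kappa=1$ and $A=A(R,\alpha,\beta)$. Indeed, put $h=f-f^*$ and $\varphi(z)=e^z/(1+e^z)^2$. The optimality of $f^*$ and Taylor's formula give
\[
\cE(f)\ge\int_0^1(1-v)\,\E\big[h(X)^2\varphi((f^*+vh)(X))\big]\,dv .
\]
For each $v$, with probability at least $\beta/2$ we have both $|h(X)|\ge\alpha\normL h$ and $|(f^*+vh)(X)|\le R\sqrt{2/\beta}$. The claim follows.

\subsection{Isotropic designs}

If $X$ is isotropic and $t^*$ is $s$-sparse, the classical estimate on the descent cone of the $\ell_1$ norm \cite{CRPW} gives $w(D(r))\le Cr\sqrt{s\log(ep/s)}$. By Theorem~\ref{th:gauss}, a single estimator satisfies, for every $u\ge1$ and every number $m$ of outliers,
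\[
\cE(\hat f)\le CA\,\frac{s\log(ep/s)+u+m}N\qquad\text{with probability at least }1-e^{-u}.
\]
If $X$ is also $L$-subgaussian and $m=0$, the estimator \eqref{eq:est} satisfies this bound multiplied by $L^2$.

Bounds based on $\Rad$, such as those of \cite{CLL}, can be void here. Take $t^*=e_1$ and $X=(G+\sqrt p\,\epsilon e_J)/\sqrt2$, where $G$ is standard Gaussian, $\epsilon$ is a random sign and $J$ is uniform on $\{1,\dots,p\}$, all independent. This design is isotropic, and its Gaussian part ensures the small-ball condition. For $r\le1$, the set $D(r)$ contains $\frac r2(\pm e_j-e_1)$ for all $j\ge2$. Jensen's inequality gives
\[
\Rad(D(r))\ge\frac r{2\sqrt N}\,\E\max_{j\ge2}|\inr{X,e_j}|\ge cr\sqrt{p/N}.
\]
Hence no $r\le1$ is admissible for $\Rad$ once $p\ge CN^2/A^2$.

\subsection{A correlated design}

Let $p=N+2$, let $Z_1,\dots,Z_p$ be independent standard Gaussian variables, and take
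\[
X=(Z_1,\ Z_1+Z_2/N,\ Z_3,\dots,Z_p).
\]
Let $Y$ follow the logistic model with $t^*=e_1$. Assumption~\ref{ass:B} holds with $\kappa=1$ and an absolute constant $A$. Any valid $A$ is at least $8$, because $\varphi\le1/4$.

If $h\in D(r)$, then $\norm{e_1+h}_1\le1$, so $\sum_{j\ge3}|h_j|\le-(h_1+h_2)\le r$. Also $|h_2|/N\le r$. The coordinates of $\inr{h,X}$ in the basis $(Z_j)$ thus have $\ell_1$ norm at most $3r$, and $w(D(r))\le Cr\sqrt{\log p}$. Theorem~\ref{th:main} gives $\cE(\hat f)\le C(\log N+u)/N$ with probability at least $1-e^{-u}$.

Now let $(\rho,r)$ satisfy \eqref{eq:S1} and \eqref{eq:S2} with $\comp=w$. Considering multiples of $\pm e_3$ in \eqref{eq:S2} gives
\begin{equation}\label{eq:ex}
\min(\rho,r,1)\le r^2\sqrt N.
\end{equation}
Suppose that $\rho\le2$. The vector $h=\frac\rho2(e_2-e_1)$ has $\norm h_1=\rho$, $\norm{e_1+h}_1=1$ and $L_2$ norm $\rho/(2N)$. So \eqref{eq:S1} forces $r<\rho/(2N)$, which contradicts \eqref{eq:ex}. Hence $\rho>2$, and then $r\ge N^{-1/2}$ by \eqref{eq:ex}. The set in \eqref{eq:S2} now contains all the vectors $N^{-1}(0,0,\pm1,\dots,\pm1)$. It follows that $r^2/A\ge\sqrt{2/(\pi N)}$: the sparsity equation only yields the slow rate.

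\section{Lower bounds}\label{sec:lower}

The first result is a converse to \eqref{eq:adm}: if the width exceeds $r^{2\kappa}\sqrt N/A$ by a constant factor, then no estimator beats $r^{2\kappa}/A$. It holds for every convex set, in particular for the localized balls of every norm.

\begin{theo}\label{th:low1}
For each $\kappa\ge1$ there is a constant $C_\kappa$ with the following property. Let $p\le N$ and $A,r>0$. Let $H\subset\R^p$ be a compact convex subset of the centered Euclidean ball of radius $r$, whose standard Gaussian width satisfies $w(H)\ge C_\kappa r^{2\kappa}\sqrt N/A$. Put $F=\{\inr{t,\cdot}:t\in H\}$. There are a convex $1$-Lipschitz loss and a family of designs $\mathcal N(\theta,I_p)$ with $\norm\theta_2\le1/2$, all satisfying Assumption~\ref{ass:B}, such that every estimator with values in $F$ has
\[
\sup_\theta\E_\theta\,\cE(\hat f)\ge\frac{w(H)}{20\sqrt N}\ge\frac{r^{2\kappa}}A .
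\]
\end{theo}

The second result shows that the condition $K\gtrsim\log\log(R/r)$ implicit in Theorem~\ref{th:local} is necessary.

\begin{theo}\label{th:low2}
Let $M\ge2$, $K\ge1$ and $N\ge CK$. There are a linear loss, a convex class $F$, a norm $\Psi$ and distributions $P_1,\dots,P_J$ with Gaussian designs such that:
\begin{enumerate}
\item[(i)] each $P_j$ satisfies the hypotheses of Theorem~\ref{th:local} with parameters $(r_j,A_j,R)$, and $\log_2(2R/r_j)\le e^{CK}\log M$;
\item[(ii)] for every estimator with values in $F$, there is a $j$ for which $\cE(\hat f)\ge Mr_j^2/A_j$ with probability at least $1/2$ under $P_j$.
\end{enumerate}
\end{theo}

Adaptation is thus free under the Bernstein condition of \cite{ACL}, but not under its local version. An iterated logarithm also appears as a price of adaptivity for stochastic gradient methods \cite{CH}.

\section{Discussion}\label{sec:disc}

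In the setting of \cite{ACL}, the $L_2$ and excess risk bounds require neither the subdifferential of the norm nor any knowledge of the distribution. Theorem~\ref{th:general} below also dispenses with the Bernstein condition, and allows $f^*$ to be replaced by an approximation with a smaller value of $\Psi$.

Some limitations remain. The bound in the regularization norm still uses a parameter $\lambda$. Theorem~\ref{th:local} needs a bounded class and the Bernstein inequality on a whole $L_2$ sphere, whereas the tuned estimators of \cite{CLL} only need the part of that sphere inside $f^*+\rho^*B$. Apart from the path version of \eqref{eq:est}, we make no claim that the estimators can be computed efficiently. Finally, Theorem~\ref{th:low1} is restricted to $p\le N$.

\section{Proof of Theorems~\ref{th:main}, \ref{th:mom} and \ref{th:local}}

\subsection{A more general statement}

Fix $t\in\R$. Let $S(s)=\{f\in F_t:\cE(f)\le s\}$, let $\sigma(s)$ be the $L_2$ diameter of $\{f\in F:\cE(f)\le s\}$, and set
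\[
\vartheta(s)=\sup_{s'\ge s}\frac{\Rad(S(s'))+\sqrt K\,\sigma(s')}{s'\sqrt N}.
\]

\begin{theo}\label{th:general}
For every $t$ and every $\eps>0$ such that $S(\eps)\ne\emptyset$, and with at most $K/8$ outliers, the estimator \eqref{eq:minmax} satisfies
\[
\bP\big(\cE(\hat f)>48\eps\big)\le3\sum_{j\ge0}\big(C\vartheta(2^j\eps)\big)^{K/16}.
\]
\end{theo}

All our upper bounds go through the following deterministic fact.

\begin{lemma}\label{le:game}
Let $T$ be antisymmetric. Suppose that $T(f,f_0)\ge\phi(f)-\gamma$ for all $f$, where $\phi\ge0$. If $\hat f$ minimizes $f\mapsto\sup_{f'}T(f,f')$ to within $\eta$, then $\phi(\hat f)\le2\gamma+\eta$.
\end{lemma}
\begin{proof}
By antisymmetry, $\sup_{f'}T(f_0,f')\le\gamma$. Hence $\phi(\hat f)-\gamma\le T(\hat f,f_0)\le\gamma+\eta$.
\end{proof}

Say that half $i$ is \emph{$s$-accurate} on $S\subset F$ if, whichever $K/8$ or fewer observations are replaced,
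\[
\big|Q_i^\pm(g,a)-(\cE(g)-\cE(a))\big|\le s/200\qquad\text{for all }g,a\in S.
\]
This event depends only on the uncorrupted observations of half $i$.

The next proposition is the main step. It asks for uniform accuracy only inside $F_t$. Outside $F_t$, one test function per scale is enough: among the functions that overfit the first half by a given amount, the one with the smallest $\Psi$ raises the penalty of all the others.

\begin{prop}\label{pr:key}
Let $f_0\in S(\eps)$. Let $\delta$ be a nonincreasing function with the following property: for every $s\ge\eps$, if $S$ is either $S(s)$ or a subset of $\{f\in F:\cE(f)\le s\}$ with at most two points, then a given half fails to be $s$-accurate on $S$ with probability at most $\delta(s)$. Then, with probability at least $1-3\sum_{j\ge0}\delta(2^j\eps)$,
\begin{equation}\label{eq:key}
T(f,f_0)\ge\tfrac14\cE(f)-6\eps\qquad\text{for all }f\in F.
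\end{equation}
\end{prop}

\begin{proof}
Write $e_f=\cE(f)$. With probability at least $1-2\sum_j\delta(2^j\eps)$, both halves are $2^j\eps$-accurate on $S(2^j\eps)$ for every $j\ge0$. Given $g,a\in F_t$, we use the smallest $j$ for which this set contains both, and get
\begin{equation}\label{eq:U}
|Q_i^\pm(g,a)-(e_g-e_a)|\le0.01\,(e_g+e_a+\eps).
\end{equation}
Consequently $|\Gamma(g,a)+\frac12(e_g-e_a)|\le0.055\,(e_g+e_a+\eps)$ for $g,a\in F_t$. Since $e_g\ge0$ and $e_{f_0}\le\eps$, every $a\in F_t$ satisfies
\begin{align}
\crit_a(f_0)&\le\big[\eps-e_a+0.01(e_a+2\eps)\big]+\big[\tfrac12e_a+0.055(e_a+\eps)\big]\notag\\
&=-\tfrac12e_a+0.065\,e_a+1.075\,\eps.\label{eq:up}
\end{align}

\emph{Case 1: $\Psi(f)\le\Psi(f_0)$.} Here $a\in\{f,f_0\}\subset F_t$, so $e_a\le e_f+\eps$. Taking $g=f$ in the supremum gives
\[
\crit_a(f)\ge\tfrac12(e_f-e_a)-0.065\,(e_f+e_a+\eps).
\]
Subtracting \eqref{eq:up}, we obtain
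\[
T(f,f_0)\ge0.435\,e_f-0.13\,e_a-1.14\,\eps\ge0.305\,e_f-1.27\,\eps .
\]

\emph{Case 2: $\Psi(f)>\Psi(f_0)$.} Here $a=f_0$, and $\crit_{f_0}(f_0)\le2\eps$ by \eqref{eq:up}. Let $q=\lfloor K/4\rfloor$ and $m=\lfloor K/8\rfloor$, so that $2q+2m+1\le K$. Let $x(g)$ be the value of rank $q+m+1$ among the \emph{uncorrupted} block means of $\ell_g-\ell_{f_0}$ in half $1$. At most $m$ of these means are modified, so
\[
Q_1^-(g,f_0)\le x(g)\le Q_1^+(g,f_0).
\]
We measure overfitting by $o(g)=\frac12e_g-x(g)$, which depends only on the uncorrupted half $1$.

Fix $s=2^j\eps$ with $j\ge2$, and condition on that half. Suppose that $O_s=\{g\in F:o(g)\ge s\}$ is not empty. Choose $g_1,g_2,\dots$ in $O_s$ with $\Psi(g_n)\downarrow\inf_{O_s}\Psi$, taking a constant sequence if the infimum is attained. Then each $f\in O_s$ satisfies $\Psi(g_n)\le\Psi(f)$ for all large $n$.

Half $2$ is independent of this sequence. For each $n$, it fails to be $\max(s,e_{g_n})$-accurate on $\{f_0,g_n\}$ with probability at most $\delta(s)$. By Fatou's lemma, the probability that it fails for all large $n$ is also at most $\delta(s)$. Outside this event, infinitely many $n$ satisfy
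\[
\Gamma(g_n,f_0)\ge\frac52\Big(e_{g_n}-\eps-\frac{s+e_{g_n}}{200}\Big)-3\Big(\frac{e_{g_n}}2-s\Big)\ge3s-\frac52\eps-\frac s{80}\ge2s,
\]
where we used $s\ge4\eps$. Put $\pi(f)=\sup_{g\in F_{\Psi(f)}}\Gamma(g,f_0)$. We have shown that, with probability at least $1-\sum_j\delta(2^j\eps)$,
\[
\pi(f)\ge2s\qquad\text{for all }s\in\{4\eps,8\eps,\dots\}\text{ and all }f\in O_s .
\]
If $o(f)\ge4\eps$, choose $s$ in this set with $s\le o(f)<2s$; then $\pi(f)\ge o(f)$. If $o(f)<4\eps$, use $\pi(f)\ge\Gamma(f_0,f_0)=0$. In both cases
\[
\crit_{f_0}(f)\ge x(f)+\pi(f)=\tfrac12e_f-o(f)+\pi(f)\ge\tfrac12e_f-4\eps .
\]
Hence $T(f,f_0)\ge\frac12e_f-6\eps$.
\end{proof}

The next lemma is the usual median-of-means argument \cite{LM,LL}. We give it a Poisson tail so that it can be summed over scales.

\begin{lemma}\label{le:blocks}
If $S\subset F$ has $L_2$ diameter at most $\sigma$, then a given half fails to be $s$-accurate on $S$ with probability at most $\big(C(\Rad(S)+\sigma\sqrt K)/(s\sqrt N)\big)^{K/16}$.
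\end{lemma}

\begin{proof}
Let $n\ge N/(4K)$ be the block size, let $\tau=s/400$, and fix $f_1\in S$. Let $\xi_k(f)$ be the mean of $\ell_f-\ell_{f_1}$ on the uncorrupted block $k$, minus its expectation. Set
\[
Z=\sup_{f\in S}\sum_{k=1}^K\min\big(1,|\xi_k(f)|/\tau\big).
\]
If $Z<K/16$, then for all $g,a\in S$ fewer than $K/8$ blocks have $|\xi_k(g)-\xi_k(a)|>2\tau$. After corruption, fewer than $K/4$ block means are off by more than $2\tau$. The half is then $s$-accurate on $S$.

We apply symmetrization and the contraction principle \cite[Chapters 4 and 6]{LT}, first to the blocks and then to the observations. As the loss is $1$-Lipschitz, this gives
\[
\E Z\le\frac{K\sigma}{\tau\sqrt n}+\frac2\tau\,\E\sup_{f\in S}\sum_k\epsilon_k\xi_k(f)
\le\frac{K\sigma}{\tau\sqrt n}+\frac{4\sqrt N\,\Rad(S)}{\tau n}
\le K\,\frac{2\sigma\sqrt K+16\,\Rad(S)}{\tau\sqrt N}.
\]
The variable $Z$ is a supremum of sums of independent $[0,1]$-valued terms, so it is self-bounding. By \cite[Theorem 6.12]{BLM}, $\log\E e^{vZ}\le(e^v-1)\E Z$ for $v\ge0$. Chernoff's bound yields $\bP(Z\ge z)\le(e\,\E Z/z)^z$, and we take $z=K/16$.
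\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
The Rademacher complexity of a two-point set is at most its diameter. By Lemma~\ref{le:blocks}, Proposition~\ref{pr:key} therefore applies with $\delta=(C\vartheta)^{K/16}$. Lemma~\ref{le:game} concludes.
\end{proof}

\subsection{Proofs of the three theorems}

Take $t=\Psi(f^*)$, $f_0=f^*$ and $\eps_0=r^{2\kappa}/A$. Under Assumption~\ref{ass:B}, for $y\ge1$, the inequality $\cE(f)\le y\eps_0$ implies $\normL{f-f^*}\le\sqrt y\,r$. So, for an admissible $r$,
\begin{equation}\label{eq:slices}
\sigma(y\eps_0)\le2\sqrt y\,r,\qquad \comp(S(y\eps_0))\le\sqrt y\,\eps_0\sqrt N .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:mom}]
The condition on $K$ reads $r\sqrt K\le\eps_0\sqrt N$, so \eqref{eq:slices} gives $\vartheta(y\eps_0)\le3/\sqrt y$. Take $\eps=y_0\eps_0$. Then \eqref{eq:key} fails with probability at most $3(C/\sqrt{y_0})^{K/16}\sum_j2^{-j/32}$. This is at most $e^{-K}$ when $y_0$ is a large absolute constant. Lemma~\ref{le:game} gives the excess risk bound, and Assumption~\ref{ass:B} gives the $L_2$ bound.
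\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Here $K=1$. Let $S\subset F$ have diameter $\sigma$ and let $x>0$. With probability at least $1-2e^{-x}$,
\[
\sup_{g,a\in S}|(P^{(i)}-P)(\ell_g-\ell_a)|\le
\begin{cases}
CL\,(w(S)+\sigma\sqrt x)/\sqrt N&\text{in case (a)},\\
C(\Rad(S)+\sigma\sqrt x)/\sqrt N+Cbx/N&\text{in case (b)}.
\end{cases}
\]
The first line is \cite[Lemma 8.1]{ACL}. The second is Talagrand's inequality \cite[Chapter 12]{BLM}, combined with symmetrization and contraction.

The conditions on $u$ read $Lr\sqrt u\le\eps_0\sqrt N$ in case (a), and $r\sqrt u\le\eps_0\sqrt N$ and $bu\le N\eps_0$ in case (b). Take $s=y\eps_0$ with $y\ge1$, and $x=\sqrt y\,u$. By \eqref{eq:slices}, for all the sets considered in Proposition~\ref{pr:key} the right-hand side is at most $Cy^{3/4}\eps_0$. This is at most $s/200$ when $y\ge y_0$, a large absolute constant. So the proposition applies with $\eps=y_0\eps_0$ and $\delta(y\eps_0)=2e^{-\sqrt y\,u}$. For large $y_0$ we have $3\sum_j\delta(2^j\eps)\le e^{-u}$, and we conclude as before.

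For the path version, take $f_0=\hat f_t$. Since $P^{(1)}(\ell_{f_0}-\ell_{f^*})\le0$, inequality \eqref{eq:U} for half $1$ gives $\cE(f_0)\le\eps$. Both $f_0$ and the path depend only on half $1$. The two cases in the proof of Proposition~\ref{pr:key} therefore hold unchanged, with $f$ and $g$ ranging over the path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $\eps=r^2/A$. By convexity, $\cE(f)\ge\eps\normL{f-f^*}/r$ whenever $\normL{f-f^*}\ge r$. So, for $y\ge1$, the set $\{\cE\le y\eps\}$ lies within distance $\min(y,R/r)\,r$ of $f^*$. Since $D(xr)\subset xD(r)$ for $x\ge1$, we get
\[
\vartheta(y\eps)\le2c_0\min\big(1,R/(ry)\big).
\]
The bound in Theorem~\ref{th:general} is then at most $3(Cc_0)^{K/16}(\log_2(R/r)+25)$. For small $c_0$ this is at most $\log_2(2R/r)e^{-K}$. Finally, $\cE(\hat f)\le48\eps$ implies $\normL{\hat f-f^*}\le48r$.
\end{proof}

\section{Proof of Theorem~\ref{th:gauss} and Corollary~\ref{co:sparse}}

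\begin{proof}[Proof of Theorem~\ref{th:gauss}]
Write $\Delta(f,g)=P(\ell_f-\ell_g)$, and note that $P(\ell_f-\ell_g)^2\le|f-g|^2$. No statistic below depends on $u$ or $m$. Each bound holds simultaneously for all replacements of $m$ observations.

\emph{Step 1: one mean.} We follow the interval method of \cite{DLLO}. Suppose we observe $N$ copies of a variable $Z$ with $\E Z^2\le\sigma^2$, where $\sigma$ is known. For $k\le N$, let $I_k$ be the interval of radius $91\sigma\sqrt{k/N}$ around the median of the means on $k$ blocks of size $\lfloor N/k\rfloor$. Let $\hat\mu$ be a point of $[-\sigma,\sigma]\cap\bigcap_{k=\hat k}^NI_k$, where $\hat k\le N+1$ is the smallest index for which this set is not empty. We claim that, for $u\ge1$, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:one}
|\hat\mu-\E Z|\le C\sigma\sqrt{(u+m)/N}.
\end{equation}
By Chebyshev's inequality, a block mean is off by more than the radius of $I_k$ with probability at most $2^{-12}$. So at least $k/4$ blocks are off with probability at most $2^k2^{-3k}=4^{-k}$. Let $k_0=\lceil u+4m\rceil$. With probability at least $1-\frac43 4^{-k_0}\ge1-e^{-u}$, we have $\E Z\in I_k$ for all $k\ge k_0$. If $k_0\le N$, this gives $\hat\mu\in I_{k_0}$ and hence \eqref{eq:one}. If $k_0>N$, we use $|\hat\mu-\E Z|\le2\sigma$.

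\emph{Step 2: one set.} This step adapts the chaining estimator of \cite{BM1}. Let $S\subset F$ have diameter $\sigma$ and finite width. By the majorizing measure theorem \cite{Tal}, there are sets $W_n\subset S$, with one point for $n=0$ and at most $2^{2^n}$ points for $n\ge1$, such that
\[
\sum_{n\ge0}2^{n/2}d_n(f)\le Cw(S)\qquad\text{for all }f\in S,
\]
where $d_n(f)$ is the distance from $f$ to $W_n$.

Fix $f\in S$, and let $\pi_n$ be a point of $W_n$ nearest to $f$. Put $n_0=0$, and let $n_{i+1}$ be the first $n>n_i$ with $d_n\le d_{n_i}/2$; we stop if $d_{n_i}=0$. The link from $\pi_{n_i}$ to $\pi_{n_{i+1}}$ has length $l_i\le\frac32d_{n_i}\le3d_{n_{i+1}-1}$. Hence
\[
\sum_il_i\le3\sigma,\qquad \sum_i2^{n_{i+1}/2}\,l_i\le Cw(S).
\]
Estimate $\Delta(\pi_{n_{i+1}},\pi_{n_i})$ by Step 1 with the known bound $l_i$, and let $\hat R_S(f)$ be the sum of these estimates. The series converges absolutely, and the true increments sum to $\Delta(f,\pi_0)$.

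As $f$ varies, at most $4^{2^n}$ links have $n_{i+1}=n$. Apply \eqref{eq:one} to each of them with $u+2^{n+1}$ in place of $u$. Since $\sum_{n\ge1}(4/e^2)^{2^n}<1$, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:set}
\sup_{f,g\in S}|\hat R_S(f)-\hat R_S(g)-\Delta(f,g)|\le C\,\frac{w(S)+\sigma\sqrt{u+m}}{\sqrt N}.
\end{equation}

\emph{Step 3: a family of sets that does not depend on $f^*$.} Let
\[
V(f,d)=\{g\in F:\ \Psi(g)\le\Psi(f),\ |g-f|\le d\}.
\]
For $j\in\mathbb Z$ and an integer $k\ge1$, let $\Sigma_{jk}=\{f\in F:w(V(f,2^{j+2}))\le2^j\sqrt k\}$. Let $\mathcal N_{jk}$ be a maximal subset of $\Sigma_{jk}$ whose mutual distances exceed $2^j$. For $v\in\mathcal N_{jk}$, put
\[
S_{jkv}=\bigcup\big\{V(f,2^j):\ f\in\Sigma_{jk},\ |f-v|\le2^j\big\}.
\]
This set has diameter at most $2^{j+2}$.

We use twice the fact that $\Psi$ orders $F$ totally. First, a finite subset of $S_{jkv}$ involves finitely many centers $f$. It lies in $V(\bar f,2^{j+2})$, where $\bar f$ is the center with the largest $\Psi$. Hence $w(S_{jkv})\le2^j\sqrt k$. Second, a finite subset of $\{v\in\mathcal N_{jk}:|v-f^*|\le2^{j+1}\}$ lies in $V(\bar v,2^{j+2})$, where $\bar v$ is its element with the largest $\Psi$. So its width is at most $2^j\sqrt k$. By Sudakov's minoration, $n$ points at mutual distances above $2^j$ have width at least $c2^j\sqrt{\log n}$. There are therefore at most $e^{C_1k}$ such points $v$, for an absolute constant $C_1$.

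Fix $j$. Apply \eqref{eq:set} to all these sets $S=S_{jkv}$, with $u+(C_1+1)k$ in place of $u$. With probability at least $1-e^{-u}$, all of them satisfy, for an absolute constant $C_2$,
\begin{equation}\label{eq:cells}
\sup_{f,g\in S}|\hat R_S(f)-\hat R_S(g)-\Delta(f,g)|\le C_22^j\,\frac{\sqrt k+\sqrt{u+m}}{\sqrt N}.
\end{equation}

\emph{Step 4: the statistic $T$.} If $|f-g|=0$, set $T(f,g)=0$. Otherwise name the two functions so that $\Psi(g)\le\Psi(f)$, with a fixed rule for ties. Let $j$ be such that $2^{j-1}<|f-g|\le2^j$, and let $k$ be the smallest integer with $f\in\Sigma_{jk}$. Pick $v\in\mathcal N_{jk}$ within distance $2^j$ of $f$, so that $f,g\in S:=S_{jkv}$. Define
\[
T(f,g)=-T(g,f)=\hat R_S(f)-\hat R_S(g)+C_22^j\sqrt{k/N}.
\]
If there is no such $k$, this value is set to $+\infty$.

Consider a pair at scale $j$ that contains $f^*$. Then $|v-f^*|\le2^{j+1}$, so \eqref{eq:cells} applies. If $f^*$ plays the role of $g$, the last term of $T$ compensates the term $\sqrt k$ in \eqref{eq:cells}. If $f^*$ plays the role of $f$, then $2^j\sqrt k\le w(D(2^{j+2}))+2^j$. So, on the event \eqref{eq:cells}, every $f$ with $2^{j-1}<|f-f^*|\le2^j$ satisfies
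\begin{equation}\label{eq:scale}
T(f,f^*)\ge\cE(f)-C\,\frac{w(D(2^{j+2}))+2^j\sqrt{u+m}}{\sqrt N}.
\end{equation}

Let $\eps_0=r^{2\kappa}/A$, and let $j_0$ satisfy $2^{j_0-1}<r\le2^{j_0}$. Use \eqref{eq:scale} at each scale $j=j_0+i$, $i\in\mathbb Z$, with $u+2+|i|$ in place of $u$. The total probability of failure is at most $e^{-u}$. Since $r$ is admissible and $r\sqrt{u+m}\le\eps_0\sqrt N$, the error term in \eqref{eq:scale} is at most $C(1+2^i\sqrt{3+|i|})\eps_0$. For $i\le0$ this is at most $C\eps_0$. For $i\ge1$, Assumption~\ref{ass:B} gives $\cE(f)\ge4^{i-1}\eps_0$. Therefore $T(f,f^*)\ge\frac14\cE(f)-C\eps_0$ for all $f\in F$, and Lemma~\ref{le:game} concludes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:sparse}]
For $h\in H$, put $x_h=\max(1,\normL h/r)$. If $\norm h\ge\rho x_h$, then \eqref{eq:S1} applies to $\rho h/\norm h$, and convexity of the norm gives $\norm{f^*+h}-\norm{f^*}\ge0.7\norm h>0$. Such an $h$ belongs to no descent set. Hence $D(xr)\subset x(H\cap\rho B\cap rB_{L_2})$ for all $x\ge1$, and $r$ is admissible.

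Using the triangle inequality when $\norm h<\rho x_h$, we obtain for every $h\in H$
\[
\norm{f^*+h}-\norm{f^*}\ge0.7\norm h-1.7\rho x_h .
\]
Let $h=f-f^*$ and $\eps_0=r^{2\kappa}/A$. Assumption~\ref{ass:B} gives $x_h^2\le\max(1,\cE(f)/\eps_0)$, so $1.7\lambda\rho x_h\le\frac18\cE(f)+6\eps_0$. Each of the three theorems was proved by showing that $T(f,f^*)\ge\frac14\cE(f)-C\eps_0$ for all $f$. On the same event,
\[
T(f,f^*)+\lambda(\norm f-\norm{f^*})\ge\tfrac18\cE(f)+0.7\lambda\norm{f-f^*}-C\eps_0 .
\]
It remains to apply Lemma~\ref{le:game}.
\end{proof}

\section{Proof of Theorem~\ref{th:low1}}

Write $w=w(H)$ and $h_H(\theta)=\max_{t\in H}\inr{\theta,t}$. Set $\beta=w/(10r\sqrt N)$, which is at most $1/10$ because $w\le r\sqrt p$. We use the convex $1$-Lipschitz loss
\[
\ell(z,y)=-z/2+\beta\sqrt{r^2+z^2}
\]
and the designs $X\sim\mathcal N(\theta,I_p)$ with $\norm\theta_2=\tau:=\frac12\sqrt{p/N}$. They satisfy $\norm t_2^2\le\E\inr{t,X}^2\le\frac54\norm t_2^2$.

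\emph{Bernstein condition.} The second derivative of the loss is at least $c\beta/r$ on $[-3r,3r]$. For $t\in H$ and $h\in\R^p$, we have $\bP(|\inr{t,X}|>3r)\le1/7$ and $\bP(|\inr{h,X}|\ge\norm h_2/2)\ge1/2$. So the Hessian of the risk is at least $(c\beta/r)I_p$ on $H$. Since $H$ is convex, $f=\inr{t,\cdot}$ satisfies
\[
\cE(f)\ge\frac{c\beta}r\norm{t-t^*}_2^2\ge\frac{c\,C_\kappa r^{2\kappa-2}}A\normL{f-f^*}^2 .
\]
As $\normL{f-f^*}^2\le5r^2$, Assumption~\ref{ass:B} holds when $C_\kappa$ is large enough. We also take $C_\kappa\ge20$.

\emph{Bayes risk.} For $t\in H$, the quantity $\E\sqrt{r^2+\inr{t,X}^2}$ lies in $[r,3r/2]$. Hence
\begin{equation}\label{eq:regret}
\cE(\inr{t,\cdot})\ge\tfrac12\big(h_H(\theta)-\inr{\theta,t}\big)-\tfrac12\beta r .
\end{equation}
Draw $\theta=\tau U$ with $U$ uniform on the unit sphere. Then $\E h_H(\theta)=\tau\bar w$, where $\bar w=\E h_H(U)\ge w/\sqrt p$.

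Let $\bar X$ be the sample mean. The posterior density of $U$ is proportional to $\exp(N\tau\inr{U,\bar X})$. The posterior mean of $\theta$ is therefore $\tau\,\alpha(N\tau\norm{\bar X}_2)\,\bar X/\norm{\bar X}_2$, where
\[
\alpha(z)=\frac{\E[U_1\sinh(zU_1)]}{\E\cosh(zU_1)}\in[0,z/p].
\]
The upper bound on $\alpha$ follows by comparing the two power series, since $\E U_1^{2k+2}=\frac{2k+1}{p+2k}\E U_1^{2k}$. By rotation invariance, $\bar X/\norm{\bar X}_2$ is uniform on the sphere and independent of $\norm{\bar X}_2$. Moreover $\E\norm{\bar X}_2\le(\tau^2+p/N)^{1/2}=\sqrt5\,\tau$. So every estimator $\hat t\in H$ satisfies
\[
\E\inr{\theta,\hat t}\le\E\,h_H\big(\E[\theta\mid\bar X]\big)\le\tau\bar w\,\frac{\sqrt5N\tau^2}p=\frac{\sqrt5}4\,\tau\bar w .
\]
Since $1-\sqrt5/4\ge0.44$, inequality \eqref{eq:regret} shows that the Bayes excess risk is at least $(0.11-0.05)\,w/\sqrt N$. \qed

\section{Proof of Theorem~\ref{th:low2}}

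Let $\gamma=(18/c_0)\sqrt{K/N}$, which is at most $1$ by the condition on $N$, and let $J=\lceil4e^{8N\gamma^2}\rceil$. On $\R^J$ take
\[
\ell(z,y)=-z,\qquad F=\{\inr{t,\cdot}:\ 0\le t_i\le M^i\text{ for all }i\},\qquad\Psi(t)=\sum_i2^i|t_i|.
\]
Under $P_j$, let $X\sim\mathcal N(\theta_j,I_J)$, where $\theta_j$ has $j$th coordinate $\gamma$ and all other coordinates $-\gamma$. The oracle is then $M^je_j$. With $h=t-M^je_j$, we have
\[
\cE(\inr{t,\cdot})=\gamma\norm h_1,\qquad\norm h_2\le\normL{\inr{h,\cdot}}\le2\norm h_1 .
\]
So the local Bernstein condition holds with $r_j=M^{j-1}$ and $A_j=2r_j/\gamma$. We may take $R=4M^J$, and then $\log_2(2R/r_j)\le3+J\log_2M\le e^{CK}\log M$.

Let $h\in D(r_j)$. Then $|h_j|\le r_j$, and $|h_i|\le M^i$ for $i<j$. For $i>j$, the constraint on $\Psi$ gives $|h_i|\le2^{j-i}r_j$. These bounds sum to at most $4r_j$, and each coordinate of $X$ has second moment at most $2$. Hence $\Rad(D(r_j))\le8r_j$, and
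\[
\Rad(D(r_j))+r_j\sqrt K\le9r_j\sqrt K=c_0\,r_j^2\sqrt N/A_j .
\]
This proves (i).

Under $P_j$, the event $\cE(\hat f)<Mr_j^2/A_j$ is $\Omega_j=\{\norm{\hat t-M^je_j}_1<M^j/2\}$. These events are pairwise disjoint. For $i\ne j$, the Kullback--Leibler divergence between $P_i^{\otimes N}$ and $P_j^{\otimes N}$ is $4N\gamma^2$. Fano's inequality gives
\[
\frac1J\sum_jP_j^{\otimes N}(\Omega_j)\le\frac{4N\gamma^2+\log2}{\log J}\le\frac12,
\]
which proves (ii). \qed

\end{document}
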